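# Fast rates for the Gibbs predictor of a time series: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alquier, Li and Wintenberger obtained oracle inequalities for the Gibbs predictor of a stationary time series, with rate $1/n$ under uniform mixing and a margin condition. Their proof rests on Samson's concentration theorem, hence on coupling and transport inequalities. We replace all of this by a short induction, and the PAC-Bayesian part by one use of the Cauchy–Schwarz inequality. The assumptions are unchanged, and the product $k\mathcal C$ of the memory and the mixing constant improves to $k+\mathcal C-1$. Their general slow rates inequality follows from the same scheme. Two constants in the original fast rates statement need a correction, as we show by examples.

## 1. Introduction

An oracle inequality compares the risk of a forecasting procedure with the smallest risk in a given family of predictors. For weakly dependent series, remainders of order $1/\sqrt n$ were obtained in [3]. Alquier, Li and Wintenberger [1] treat general losses and give two general results on the Gibbs estimator. Their main result, Theorem 8, has a remainder of order $1/n$ for $\phi$-mixing series; the quadratic case appears in [2]. Their Theorem 9 gives the slow rates. We prove both. Numbering refers to the arXiv version of [1].

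The proof of the fast rates in [1, 2] has two parts.

- **A Bernstein inequality without logarithmic loss, assuming only $\sum\sqrt{\phi_r}<\infty$.** This is the hard part. It is extracted from the proof of Samson's theorem on empirical processes [15], which builds on Marton's coupling and transport method.
- **A PAC-Bayesian argument in the style of Catoni [8].** Two deviation bounds, uniform over all posteriors, are derived from the Donsker–Varadhan formula. They are then chained through the variational property of the Gibbs measure.

Later accounts [4, 5] streamline the second part and take the exponential inequality as an input. For the first part, we know of no earlier proof that avoids transport and keeps the full conclusion. Blocking loses a factor that grows as the variance decreases [18], or a logarithm under geometric mixing [10]. The online reduction of [6] pays for a delay, and the recent bounds of [7] require regeneration.

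Our proof of the first part is Lemma 2. We bound the Laplace transform by induction on the number of terms, and carry along one more quantity: the second moment of each future term under the current exponential weight. A single covariance estimate propagates both bounds. This also repairs a gap. The range of validity quoted in [1, Lemma 2] is inversely proportional to the square of the mixing sum, whereas the temperature in [1, Theorem 8] needs the first power. Lemma 2 gives the first power.

Several ingredients are borrowed. Telescoping a function of a partial sum inside a covariance is a classical device, see Rio [14]. Delyon [9] has related Bernstein bounds, in which conditional moments remain as an extra term. Our estimate (B.2) is a pointwise form of Ibragimov's covariance inequality [12]. What seems new is the pair of induction hypotheses that closes the argument. For the second part, we bound the numerator and the denominator of the Gibbs measure separately, as in Bayesian asymptotics [17, 16], and compare with a non-random Gibbs measure, as in [8]. The martingale argument for slow rates is Rio's [13].

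Sections 2 to 4 describe the setting, and Sections 5 and 6 state the results. The complete proof of the fast rates consists of Appendices A, B.1 and B.3.

## 2. Notations

We observe $X_1,\dots,X_n$ from a stationary series $(X_t)_{t\in\mathbb Z}$ in Euclidean $\mathbb R^p$. Fix $1\le k<n$, and put $N=n-k$ and $\mathcal F_i=\sigma(X_t,\,t\le i)$. The predictors $f_\theta:(\mathbb R^p)^k\to\mathbb R^p$, $\theta\in\Theta$, are linear in $\theta$ and jointly measurable. Given a loss $\ell$, write

$$\ell_t(\theta)=\ell\big(f_\theta(X_{t-1},\dots,X_{t-k}),X_t\big),\qquad R(\theta)=\mathbb E\,\ell_t(\theta),\qquad r_n(\theta)=\frac1N\sum_{t=k+1}^n\ell_t(\theta).$$

For a minimizer $\bar\theta$ of $R$ on $\Theta$, the excess loss and the excess risk are

$$\xi_t(\theta)=\ell_t(\theta)-\ell_t(\bar\theta),\qquad \mathcal E(\theta)=R(\theta)-R(\bar\theta).$$

The Kullback divergence is denoted by $\mathrm{KL}$. Infima over $\rho$ run over the probability measures on $\Theta$, and $\varepsilon\in(0,1)$ is arbitrary.

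## 3. The Gibbs estimator

**Definition 1.** For a prior $\pi$ on $\Theta$ and $\lambda>0$, set

$$\hat\rho_\lambda(d\theta)=\frac{e^{-\lambda r_n(\theta)}\pi(d\theta)}{\int e^{-\lambda r_n}d\pi},\qquad \hat\theta_\lambda=\int\theta\,\hat\rho_\lambda(d\theta).$$

As in [1], this mean is assumed to be well defined, with $f_{\hat\theta_\lambda}=\int f_\theta\,d\hat\rho_\lambda$. The losses below are convex, so Jensen's inequality gives

$$R(\hat\theta_\lambda)\le\int R\,d\hat\rho_\lambda.\tag{3.1}$$

## 4. Main assumptions

The assumptions and their names come from [1]. The first three are in force throughout.

**LipLoss$(K)$.** $\ell(x,x')=g(x-x')$, where $g\ge0$ is convex and $K$-Lipschitz, and $g(0)=0$.

**Lip$(L)$.** For each $\theta$, $\|f_\theta(x)-f_\theta(y)\|\le\sum_{j=1}^ka_j(\theta)\|x_j-y_j\|$, with $\sum_ja_j(\theta)\le L$.

**Bound$(\mathcal B)$.** $\|X_0\|\le\mathcal B$ almost surely.

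Slow rates use the following condition.

**WeakDep$(\mathcal C)$.** Whenever $0<j_1<\dots<j_q$ and $|h(x)-h(y)|\le\sum_i\|x_i-y_i\|$,

$$\big|\mathbb E[h(X_{j_1},\dots,X_{j_q})\mid\mathcal F_0]-\mathbb E\,h(X_{j_1},\dots,X_{j_q})\big|\le\mathcal C\quad\text{a.s.}$$

Fast rates use the next two instead.

**PhiMix$(\mathcal C)$.** $1+\sum_{r\ge1}\sqrt{\phi_r}\le\mathcal C$. Here $\phi_r$ is the supremum of $|\mathbb P(B\mid A)-\mathbb P(B)|$ over $A\in\mathcal F_0$ of positive probability and $B\in\sigma(X_t,\,t\ge r)$.

**Margin$(\mathcal K)$.** $\mathbb E\,\xi_t(\theta)^2\le\mathcal K\,\mathcal E(\theta)$ for all $\theta\in\Theta$.

Under PhiMix$(\mathcal C)$ we put $\Gamma=k+\mathcal C-1$, so that $1\le\Gamma\le k\mathcal C$.

## 5. Slow rates oracle inequality

**Theorem 1.** *Suppose WeakDep$(\mathcal C)$ holds, and let $\kappa=K(1+L)(\mathcal B+\mathcal C)/\sqrt2$. For every $\lambda>0$, with probability at least $1-\varepsilon$,*

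$$R(\hat\theta_\lambda)\le\inf_\rho\left\{\int R\,d\rho+\frac{2\lambda\kappa^2}{n(1-k/n)^2}+\frac{\mathrm{KL}(\rho,\pi)+2\log(1/\varepsilon)}{\lambda}\right\}.$$

This implies [1, Theorem 9], where the last numerator is $2\,\mathrm{KL}(\rho,\pi)+2\log(2/\varepsilon)$.

## 6. Fast rates oracle inequalities

### 6.1 Discussion on the assumptions

Let $b$ be any constant such that, for each $\theta\in\Theta$,

$$|\xi_t(\theta)-\mathcal E(\theta)|\le b\quad\text{a.s.}\tag{6.1}$$

This is not an additional assumption. When the observations range over the ball of radius $\mathcal B$, each $\ell_t(\theta)$ varies by at most $2K(1+L)\mathcal B$. Hence $b=4K(1+L)\mathcal B$ is always valid.

The proof of [1, Lemma 7] uses the bound

$$|\xi_t(\theta)|\le KL\mathcal B\quad\text{a.s.},\tag{6.2}$$

which does not follow from the assumptions. When it holds, we may take $b=KL\mathcal B+\mathcal K$. Indeed $\mathcal E^2\le\mathbb E\xi_t^2\le\mathcal K\mathcal E$, so $0\le\mathcal E\le\mathcal K$.

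### 6.2 General result

**Theorem 2.** *Suppose PhiMix$(\mathcal C)$ and Margin$(\mathcal K)$ hold, and let*

$$0<\lambda\le\frac{N}{\Gamma\,(16\mathcal K\vee3b)}.$$

*For any prior $\pi$, with probability at least $1-\varepsilon$,*

$$\mathcal E(\hat\theta_\lambda)\le\inf_\rho\left\{3\int\mathcal E\,d\rho+\frac{2\,\mathrm{KL}(\rho,\pi)+4\log(1/\varepsilon)}{\lambda}\right\}.$$

The restriction $p=1$ of [1] is not needed.

### 6.3 Corollary: model selection

Let $\Theta=\bigsqcup_{j=1}^M\Theta_j$ and $\pi=\sum_jp_j\pi_j$, where $\pi_j$ is a probability measure on $\Theta_j$. Let $\bar\theta_j$ minimize $R$ on $\Theta_j$. The complexity condition of [1] is

$$\log\frac1{\pi_j\{\theta:\ R(\theta)-R(\bar\theta_j)<\delta\}}\le d_j\log\frac{D_j}{\delta}.\tag{6.3}$$

It is stated there for all $\delta>0$. It must be read for $\delta\le D_j$, since the right side is negative beyond. We need it for one value of $\delta$ only.

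**Corollary 1** (Theorem 8 of [1], corrected). *Suppose PhiMix$(\mathcal C)$ and Margin$(\mathcal K)$ hold. Put $L'=L$ if (6.2) holds, and $L'=3(1+L)$ otherwise. Take*

$$\lambda=\frac{N}{4kKL'\mathcal B\mathcal C}\wedge\frac{N}{16k\mathcal C\mathcal K}.$$

*With probability at least $1-\varepsilon$,*

$$\mathcal E(\hat\theta_\lambda)\le4\inf_j\left\{\mathcal E(\bar\theta_j)+4k\mathcal C\,(4\mathcal K\vee KL'\mathcal B)\,\frac{d_j\log\frac{D_jeN}{16k\mathcal C\mathcal Kd_j}+\log\frac2{\varepsilon p_j}}{N}\right\},$$

*where $j$ runs over the models that satisfy (6.3) at $\delta=d_j/\lambda$.*

*Proof.* If (6.2) holds, then $3b=3(KL\mathcal B+\mathcal K)\le\frac{15}4(4\mathcal K\vee KL\mathcal B)$. Otherwise $3b=4KL'\mathcal B$. As $\Gamma\le k\mathcal C$, Theorem 2 applies in both cases.

Let $\rho$ be $\pi_j$ conditioned on the set in (6.3), with $\delta=d_j/\lambda$. Then

$$\int\mathcal E\,d\rho\le\mathcal E(\bar\theta_j)+\frac{d_j}\lambda,\qquad \mathrm{KL}(\rho,\pi)\le d_j\log\frac{D_j\lambda}{d_j}+\log\frac1{p_j}.$$

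Raising the coefficients 3 and 2 in Theorem 2 to 4, we get

$$\mathcal E(\hat\theta_\lambda)\le4\left\{\mathcal E(\bar\theta_j)+\frac{d_j\log(D_je\lambda/d_j)+\log(1/(\varepsilon p_j))}\lambda\right\}.$$

Insert the value of $\lambda$, using $\lambda\le N/(16k\mathcal C\mathcal K)$ in the logarithm. ∎

The statement printed in [1] has $1$ in place of $\mathcal K$ and $L$ in place of $L'$, because the proof of Lemma 7 there drops $\mathcal K$ and uses (6.2). Whenever these two steps are valid, Corollary 1 gives exactly the printed temperature and the printed bound. In general, neither correction can be omitted.

**Example 1.** Let the $X_t$ be iid Bernoulli$(q)$, and take $k=\mathcal B=\mathcal C=1$. Consider the constant predictors $f_\theta\equiv\theta\in[0,1]$, the uniform prior, and $g(x)=ax_++a'x_-$. We may take $K=a\vee a'$ and $L=1/K$.

Put $\eta_t=a$ if $X_t=0$ and $\eta_t=-a'$ otherwise, and suppose $\mu=\mathbb E\eta_t\in(0,1]$. Then $\bar\theta=0$ and $\xi_t(\theta)=\theta\eta_t$. The margin condition holds with $\mathcal K=\mathbb E\eta_t^2/\mu$, and (6.3) holds with $d_1=D_1=1$. The printed bound equals $64N^{-1}\log(eN/(8\varepsilon))$.

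On the event $A=\{\sum_{t=2}^n\eta_t\le0\}$, the Gibbs density is nondecreasing, so $\mathcal E(\hat\theta_\lambda)\ge\mu/2$. This contradicts the printed bound for large $N$ in each of the following cases.

1. Take $a=a'=1$ and $q=(1-N^{-1/2})/2$. Then (6.2) holds and $\mu=N^{-1/2}$. By the central limit theorem, $\mathbb P(A)\to\mathbb P(\mathcal N(0,1)\le-1)>0.15$. Choose $\varepsilon=0.1$.
2. Take $a=1/2$, $a'=N\ge2$ and $q=1/(8N^2)$. Then $\mathbb E\eta_t^2\le3/8\le\mu$, so Margin$(1)$ holds. Also $A\supset\{X_n=1\}$. Choose $\varepsilon=q/2$.

## Appendix A: A general PAC-Bayesian inequality

**Lemma 1.** *Let $H(\theta)=\lambda(r_n(\theta)-c)$, where the random variable $c$ does not depend on $\theta$. Let $\alpha,\beta:\Theta\to\mathbb R$ be non-random, measurable and bounded below, with*

$$\mathbb E\,e^{\alpha(\theta)-H(\theta)}\le1\quad\text{and}\quad\mathbb E\,e^{H(\theta)-\beta(\theta)}\le1\qquad\text{for all }\theta.$$

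*Then, with probability at least $1-\varepsilon$,*

$$\int\alpha\,d\hat\rho_\lambda\le\inf_\rho\left\{\int\beta\,d\rho+\mathrm{KL}(\rho,\pi)\right\}+2\log\frac1\varepsilon.$$

*Proof.* Put

$$z=\int e^{-\beta}d\pi,\qquad U=\int e^{\alpha-H}d\pi,\qquad V=\frac1z\int e^{H-2\beta}d\pi.$$

By Fubini's theorem, $U$ and $V$ have mean at most 1, and so does $\sqrt{UV}\le(U+V)/2$. Hence $UV\le\varepsilon^{-2}$ with probability at least $1-\varepsilon$. The Cauchy–Schwarz inequality gives $z\le V\int e^{-H}d\pi$. On that event, therefore,

$$\int e^\alpha d\hat\rho_\lambda=\frac U{\int e^{-H}d\pi}\le\frac{UV}z\le\frac1{z\varepsilon^2}.$$

Take logarithms. By Jensen's inequality, $\int\alpha\,d\hat\rho_\lambda\le\log\int e^\alpha d\hat\rho_\lambda$ and, for $\rho\ll\pi$,

$$-\log z\le-\log\int e^{-\beta}\Big(\frac{d\rho}{d\pi}\Big)^{-1}d\rho\le\int\beta\,d\rho+\mathrm{KL}(\rho,\pi).\qquad∎$$

## Appendix B: Proofs

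### B.1 Preliminaries: a Bernstein inequality by induction

**Lemma 2.** *Suppose PhiMix$(\mathcal C)$ holds. Let $W_t=w(X_{t-k},\dots,X_t)$ be real and centered, with variance $\sigma^2$ and $|W_t|\le1/(3\Gamma)$ a.s. Then*

$$\mathbb E\,e^{W_1+\dots+W_N}\le e^{8\Gamma N\sigma^2}.$$

*Proof.* Put $Y_t=e^{W_t}-1$ and $v=\mathbb EY_t^2$. Since $0\le e^x-1-x\le\frac35x^2$ for $|x|\le\frac13$, we have

$$|Y_t|\le\tfrac65|W_t|\le\frac2{5\Gamma},\qquad0\le\mathbb EY_t\le\tfrac35\sigma^2,\qquad v\le\tfrac{36}{25}\sigma^2.\tag{B.1}$$

Below, $f$ is one of the two functions $f(y)=y$ and $f(y)=\frac{5\Gamma}2y^2$. Both satisfy $|f(y)|\le|y|$ on the range of $Y_t$.

*The mixing estimate.* Let $\gamma_r=1$ for $1\le r\le k$ and $\gamma_r=\sqrt{\phi_{r-k}}$ for $r>k$, so that $\sum_{r\geq1}\gamma_r\le\Gamma$. Fix $i<t$, and write $\gamma=\gamma_{t-i}$ and $\mathbb E_i=\mathbb E[\,\cdot\mid\mathcal F_i]$. Let $\nu$ be the law of $Y_t$, and $\nu'$ its conditional law given $\mathcal F_i$.

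As $Y_t$ depends only on $(X_s)_{s\ge t-k}$, we have $|\nu'(B)-\nu(B)|\le\gamma^2$ a.s. for each Borel set $B$. Using a countable generating algebra, this holds a.s. for all $B$ at once. So the measure $|\nu'-\nu|$ has mass at most $2\gamma^2$. It is also at most $\nu'+\nu$. Integrating $|Y_if(y)|\le Y_i^2/(2\gamma)+\gamma y^2/2$ against it gives

$$Y_i\,\big(\mathbb E_if(Y_t)-\mathbb Ef(Y_t)\big)\le\gamma_{t-i}\Big(Y_i^2+\tfrac12\mathbb E_iY_t^2+\tfrac12v\Big).\tag{B.2}$$

If $\gamma=0$, both sides vanish.

*The induction.* Let $m=1+\mathbb EY_1+5\Gamma v\ge1$, $P_0=1$, and

$$P_j=e^{W_1+\dots+W_j}=1+\sum_{i=1}^jP_{i-1}Y_i.$$

We claim that, for every $j\ge0$,

$$\mathbb EP_j\le m^j\qquad\text{and}\qquad\mathbb E[P_jY_t^2]\le3vm^j\quad\text{for all }t>j.\tag{B.3}$$

This is clear for $j=0$. Suppose it holds for $0,\dots,j-1$. For $0\le l\le j$ and $t>l$, we expand $P_l$, apply (B.2), and then use the induction hypothesis:

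$$\begin{aligned}\operatorname{Cov}\big(P_l,f(Y_t)\big)&=\sum_{i=1}^l\mathbb E\Big[P_{i-1}Y_i\big(\mathbb E_if(Y_t)-\mathbb Ef(Y_t)\big)\Big]\\&\le\sum_{i=1}^l\gamma_{t-i}\,\mathbb E\Big[P_{i-1}\big(Y_i^2+\tfrac12Y_t^2+\tfrac12v\big)\Big]\\&\le\sum_{i=1}^l\gamma_{t-i}\big(3+\tfrac32+\tfrac12\big)vm^{i-1}\ \le\ 5\Gamma vm^l.\end{aligned}$$

With $f(y)=y$, $l=j-1$ and $t=j$, this yields

$$\mathbb EP_j=(1+\mathbb EY_j)\,\mathbb EP_{j-1}+\operatorname{Cov}(P_{j-1},Y_j)\le m^j.$$

With $f(y)=\frac{5\Gamma}2y^2$ and $l=j$, it yields

$$\mathbb E[P_jY_t^2]=v\,\mathbb EP_j+\operatorname{Cov}(P_j,Y_t^2)\le vm^j+2vm^j.$$

This proves (B.3). Finally, (B.1) and $\Gamma\ge1$ give $m\le1+(\frac35+\frac{36}5\Gamma)\sigma^2\le e^{8\Gamma\sigma^2}$. ∎

### B.2 Proof of Theorem 1

We use Hoeffding's lemma [11]: if $Z$ lies in an interval of length $2a$, then $\mathbb Ee^{s(Z-\mathbb EZ)}\le e^{s^2a^2/2}$ for all real $s$.

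Fix $\theta$ and write $r_n(\theta)=\frac{K(1+L)}N\,h(X_1,\dots,X_n)$. By LipLoss$(K)$ and Lip$(L)$, we have $|h(x)-h(y)|\le\sum_i\|x_i-y_i\|$. Following Rio [13], put

$$S_i=\mathbb E[h(X_1,\dots,X_n)\mid X_1,\dots,X_i],\qquad h_i(x)=\mathbb E\,h(x,X_{i+1},\dots,X_n).$$

By WeakDep$(\mathcal C)$, the integral of $h(x,\cdot)$ under the conditional law of $(X_{i+1},\dots,X_n)$ given $X_1,\dots,X_i$ is a.s. within $\mathcal C$ of $h_i(x)$. Both are continuous in $x$, so this holds a.s. for all $x$, and in particular for $x=(X_1,\dots,X_i)$. Replacing $X_i$ by $0$ changes $h_i$ by at most $\mathcal B$. Thus

$$|S_i-h_i(X_1,\dots,X_{i-1},0)|\le\mathcal B+\mathcal C.$$

Apply Hoeffding's lemma to $S_i$ given $X_1,\dots,X_{i-1}$, for $i=n,\dots,1$, with $s=\pm\lambda K(1+L)/N$. We obtain

$$\log\mathbb E\,e^{\pm\lambda(r_n(\theta)-R(\theta))}\le\frac{ns^2(\mathcal B+\mathcal C)^2}2=\frac{\lambda^2\kappa^2}{n(1-k/n)^2}=:u.$$

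Lemma 1 therefore applies with $c=0$, $\alpha=\lambda R-u$ and $\beta=\lambda R+u$. Divide its conclusion by $\lambda$ and use (3.1). ∎

### B.3 Proof of Theorem 2

Fix $\theta$ and let $W_t=\pm\frac\lambda N(\xi_t(\theta)-\mathcal E(\theta))$. By (6.1), Margin$(\mathcal K)$ and the condition on $\lambda$,

$$|W_t|\le\frac{\lambda b}N\le\frac1{3\Gamma},\qquad8\Gamma N\,\mathbb EW_t^2\le\frac{8\Gamma\mathcal K\lambda^2}N\,\mathcal E(\theta)\le\frac\lambda2\,\mathcal E(\theta).$$

With $H(\theta)=\lambda(r_n(\theta)-r_n(\bar\theta))$, Lemma 2 and stationarity give

$$\mathbb E\,e^{\pm(H(\theta)-\lambda\mathcal E(\theta))}\le e^{\lambda\mathcal E(\theta)/2}.$$

Lemma 1 therefore applies with $\alpha=\frac\lambda2\mathcal E$ and $\beta=\frac{3\lambda}2\mathcal E$. Multiply its conclusion by $2/\lambda$ and use (3.1). ∎

## References

[1] P. Alquier, X. Li and O. Wintenberger. Prediction of time series by statistical learning: general losses and fast rates. arXiv:1211.1847, 2012.

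[2] P. Alquier and O. Wintenberger. Fast rates in learning with dependent observations. arXiv:1202.4283, 2012.

[3] P. Alquier and O. Wintenberger. Model selection for weakly dependent time series forecasting. *Bernoulli* 18 (2012), 883–913.

[4] P. Alquier. User-friendly introduction to PAC-Bayes bounds. arXiv:2110.11216, 2021.

[5] P. Alquier, J. Ridgway and N. Chopin. On the properties of variational approximations of Gibbs posteriors. arXiv:1506.04091, 2015.

[6] B. Abélès, E. Clerico and G. Neu. Generalization bounds for mixing processes via delayed online-to-PAC conversions. arXiv:2406.12600, 2024.

[7] I. Banerjee and P. Alquier. Self-normalized Bernstein inequalities for regenerative processes and applications to learning without independence. arXiv:2610.30119, 2026.

[8] O. Catoni. *PAC-Bayesian Supervised Classification*. IMS Lecture Notes–Monograph Series 56, 2007.

[9] B. Delyon. Exponential inequalities for sums of weakly dependent variables. *Electron. J. Probab.* 14 (2009), 752–779.

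[10] H. Hang and I. Steinwart. A Bernstein-type inequality for some mixing processes and dynamical systems with an application to learning. *Ann. Statist.* 45 (2017), 708–743.

[11] W. Hoeffding. Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* 58 (1963), 13–30.

[12] I. A. Ibragimov. Some limit theorems for stationary processes. *Theory Probab. Appl.* 7 (1962), 349–382.

[13] E. Rio. Inégalités de Hoeffding pour les fonctions lipschitziennes de suites dépendantes. *C. R. Acad. Sci. Paris Sér. I* 330 (2000), 905–908.

[14] E. Rio. *Asymptotic Theory of Weakly Dependent Random Processes*. Springer, 2017.

[15] P.-M. Samson. Concentration of measure inequalities for Markov chains and Φ-mixing processes. *Ann. Probab.* 28 (2000), 416–461.

[16] N. Syring and R. Martin. Gibbs posterior concentration rates under sub-exponential type losses. arXiv:2012.04505, 2020.

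[17] S. Walker and N. L. Hjort. On Bayesian consistency. *J. R. Stat. Soc. B* 63 (2001), 811–821.

[18] O. Wintenberger. Deviation inequalities for sums of weakly dependent time series. *Electron. Commun. Probab.* 15 (2010), 489–503.
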